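\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Subhomogeneous models of purely infinite $C^*$-algebras]{Subhomogeneous models and crossed product decompositions of purely infinite $C^*$-algebras}
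\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which separable nuclear $\OO_\infty$-stable $C^*$-algebras can be approximated by algebras of type I. Such an algebra is an inductive limit of subhomogeneous $C^*$-algebras if and only if it has no simple subquotient and all its ideals satisfy the UCT. The building blocks can always be chosen with continuous trace, but in general they cannot be chosen homogeneous.

We then extend the Elliott--R{\o}rdam description of Kirchberg algebras as crossed products to arbitrary primitive ideal spaces. A stable separable nuclear $\OO_\infty$-stable $C^*$-algebra is a crossed product of an approximately subhomogeneous algebra by an endomorphism, with all ideals gauge-invariant, if and only if all its ideals satisfy the UCT.
\end{abstract}
\maketitle

\section*{Introduction.}
Purely infinite $C^*$-algebras have been studied through stably finite ones ever since Cuntz \cite{Cuntz} wrote $\OO_n\otimes\K$ as a crossed product of an AF-algebra by $\Z$. By the work of R{\o}rdam \cite{Ror95} and of Elliott and R{\o}rdam \cite{ER}, combined with the Kirchberg--Phillips theorem, every stable Kirchberg algebra satisfying the universal coefficient theorem (UCT) is a crossed product of an $A\mathbb T$-algebra. Kirchberg's classification \cite{Kirchberg}, \cite{Gabe-class} also covers non-simple separable nuclear $\OO_\infty$-stable algebras, but it does not say what these algebras look like. Kwa\'sniewski \cite{Kwa} developed crossed products by endomorphisms of $C_0(X)$-algebras as a source of non-simple examples with computable ideals and $K$-theory. This raises two questions. Which algebras in Kirchberg's class are crossed products of algebras built from type I pieces? And which of them are themselves built from such pieces?

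We answer both questions, with no restriction on the primitive ideal space or on $K$-theory. Let $A$ be separable, nuclear and $\OO_\infty$-stable. Our main results are the following.

$\bullet$ \emph{Inductive limit decomposition}. The algebra $A$ is approximately subhomogeneous (ASH) if and only if
$$
A\text{ has no simple subquotient and every ideal of }A\text{ satisfies the UCT}
$$
(Theorem \ref{main}). This is also equivalent to local approximability by type I subalgebras, and to being an inductive limit of subhomogeneous continuous-trace algebras. Homogeneous building blocks suffice when $A$ absorbs $\OO_2$ (Corollary \ref{O2}), but not in general (Example \ref{not AH}).

$\bullet$ \emph{Crossed product decomposition}. Let $A$ be stable. All ideals of $A$ satisfy the UCT if and only if $A$ is a crossed product of an ASH algebra by an endomorphism in such a way that all ideals are gauge-invariant (Theorem \ref{crossed}). The endomorphism can be taken to be an automorphism.

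$\bullet$ \emph{The UCT as an approximation property}. All separable nuclear $C^*$-algebras satisfy the UCT if and only if every separable $\OO_\infty$-stable $C^*$-algebra of finite decomposition rank is ASH (Corollary \ref{UCT}). We do not decide whether these two statements hold.

\medskip

The first result is a traceless counterpart of the theorem that finite, simple, separable, unital UCT algebras of finite nuclear dimension are ASH, see \cite{TWW} and the references there. That a purely infinite algebra can be ASH at all was discovered by R{\o}rdam \cite{Ror-AH}, who constructed an approximately homogeneous (AH) one with ideal lattice $[0,1]$. The closest earlier work is due to Kirchberg and R{\o}rdam \cite{KR05}. They proved that $A$ is AH, with graphs as spectra, if it is homotopic to zero in an ideal-preserving way. They also proved that every stable $\OO_2$-stable $A$ is a crossed product of such an algebra by $\Z$. In both theorems all ideals have vanishing $K$-theory. Weaker finiteness properties are understood in general. Gabe \cite{Gabe-AF} characterized AF-embeddability of $A$. Bosa, Gabe, Sims and White \cite{BGSW} showed that $A$ has finite decomposition rank exactly when $\Prim A$ has no locally closed point, that is, when $A$ has no simple subquotient.

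Our method is to construct an ASH algebra with the ideal lattice and the ideal-related $E$-theory of $A$, and then to apply classification. The irreducible representations of our building blocks are labelled by open subsets of $\Prim A$. In the limit the labels shrink to points. As in Goodearl's construction \cite{Goodearl}, unwanted ideals are removed by adding point evaluations to the connecting maps. Here a point evaluation may be added only over a part of the spectrum, so it has to be moved to infinity along a ray, and this could create new unwanted ideals. The absence of simple subquotients is what allows us to choose harmless rays (Lemma \ref{topological} and Proposition \ref{three steps}(iii)).

Section \ref{prelim} collects the results that we quote. In section \ref{labelled} we introduce labelled algebras and the elementary steps of the construction. These are assembled in section \ref{limits}. Section \ref{products} deals with crossed products. Appendix \ref{appendix} contains a consequence of Snaith's theorem, which is needed only to make the building blocks have continuous trace.

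\subsection{Notation and conventions}
Ideals are closed and two-sided. A \emph{subquotient} is an ideal in a quotient, and simple algebras are non-zero. We write $\K$ for the compact operators, $S^m=C_0(\R^m)$, $S=S^1$ and $SB=S\otimes B$. An algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded, and \emph{homogeneous} if they are finite and all equal. It is \emph{ASH}, respectively \emph{AH}, if it is the inductive limit of a sequence of subhomogeneous algebras, respectively of finite direct sums of homogeneous algebras. No units are assumed. It is \emph{locally type I} if every finite subset can be approximated arbitrarily well from a type I $C^*$-subalgebra.

We write $\precsim$ for Cuntz comparison. Recall that $a+b\precsim a\oplus b$, and that $\|a-b\|<\e$ implies $(a-\e)_+\precsim b$. An algebra is purely infinite if and only if $a\oplus a\precsim a$ for all positive $a$ \cite[Theorem 4.16]{KR00}. We use freely the permanence properties of the class of separable nuclear UCT algebras \cite{RS}.

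\section{Preliminaries on $C^*$-algebras over topological spaces}\label{prelim}
In this section we fix a separable $C^*$-algebra $A$ and put $X=\Prim A$. We write $A(U)$ for the ideal corresponding to an open set $U\subseteq X$.

\subsection{The primitive ideal space}
The space $X$ is second countable and $T_0$, and every point has a base of compact neighbourhoods. We fix a countable base $L$ of its topology which contains $\emptyset$ and $X$ and is closed under finite unions and intersections. For open sets we write $V\ll U$ if $V\subseteq K\subseteq U$ for some compact set $K$. Every open set $U$ is the directed union of the sets $V\in L$ with $V\ll U$. By compactness,
\begin{equation}\label{interpolation}
V\ll\bigcup_i U_i\ \Longrightarrow\ V\ll V_1\cup\dots\cup V_k\ \text{ for some }V_j\in L\text{ with }V_j\ll U_{i_j}.
\end{equation}

\begin{lem}\label{topological}
Suppose that $A$ has no simple subquotient. If $V,W\subseteq X$ are open and $V\ll V\cup W$, then $V\subseteq W$.
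\end{lem}
\begin{proof}
Let $K$ be compact with $V\subseteq K\subseteq V\cup W$. Then $V\setminus W=K\setminus W$ is compact. A non-empty compact $T_0$-space has a closed point. So if $V\setminus W\neq\emptyset$, then $A(V)/A(V\cap W)$ has a simple quotient.
\end{proof}

\subsection{Ideal-related $E$-theory and classification}
An \emph{algebra over} a second countable space $Z$ is a separable $C^*$-algebra $B$ with a continuous map $\Prim B\to Z$. Every open $U\subseteq Z$ then determines an ideal $B(U)$. A homomorphism $B\to B'$ is \emph{equivariant} if it maps each $B(U)$ into $B'(U)$. We call $B$ \emph{tight} if $U\mapsto B(U)$ is a bijection onto the set of ideals of $B$.

The group $E(Z;B,B')$ of Dadarlat and Meyer \cite{DM} consists of homotopy classes of asymptotic morphisms $SB\otimes\K\to SB'\otimes\K$ that are asymptotically equivariant. These groups are homotopy invariant and stable, and they form a category. We need the following facts from \cite[Section 2 and Theorem 3.10]{DM}.
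\begin{itemize}
\item[(E1)] Extensions, and mapping cones of equivariant homomorphisms, induce natural long exact sequences in both variables.
\item[(E2)] The map $E(Z;\varinjlim B_n,B')\to\varprojlim E(Z;B_n,B')$ is surjective.
\item[(E3)] An element of $E(Z;B,B')$ is invertible if its image in $E(B(U),B'(U))$ is invertible for every open $U$.
\end{itemize}

\begin{thm}[Kirchberg, Dadarlat--Meyer, Gabe]\label{classification}
Let $A$ and $B$ be nuclear, stable, $\OO_\infty$-stable, tight algebras over $X$ whose ideals all satisfy the UCT. If some $f\in E(X;B,A)$ induces isomorphisms $K_*(B(U))\to K_*(A(U))$ for all open $U$, then $A\cong B$.
\end{thm}
\begin{proof}
By the UCT and (E3), $f$ is invertible. For nuclear tight algebras $E(X)$ agrees with $KK(X)$ \cite{Gabe-lift}. Hence the classification theorem of \cite{Kirchberg}, \cite{Gabe-class} applies.
\end{proof}

We will check the hypotheses of this theorem with the following known results. Here $\ZZ$ is the Jiang--Su algebra \cite{JS}.

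\begin{prop}\label{regularity}
Let $B$ be a separable $C^*$-algebra.
\begin{itemize}
\item[(i)] If there is a homomorphism $B\otimes\ZZ\to\ell^\infty(B)/c_0(B)$ sending $b\otimes1$ to $b$ for all $b\in B$, then $B$ is $\ZZ$-stable \cite[Theorem 2.3]{TW}.
\item[(ii)] If $B$ is nuclear, $\ZZ$-stable and purely infinite, then it is $\OO_\infty$-stable \cite[Section 5]{Ror-Z}.
\item[(iii)] If $B$ is $\OO_\infty$-stable, then it is purely infinite. If moreover it has no non-zero unital quotient, then it is stable \cite[Proposition 4.5 and Theorem 4.24]{KR00}.
\end{itemize}
\end{prop}

\subsection{Algebras over a base}
Our building blocks will not be algebras over $X$, so we need a weaker notion. An \emph{$L$-algebra} is a separable $C^*$-algebra $B$ with ideals $B(U)$, $U\in L$, such that
$$
B(X)=B,\qquad B(U\cap V)=B(U)\cap B(V).
$$
Systems of ideals of this kind are called left exact in \cite{Bunke}. Let $X_L$ be the set of filters in $L$, the improper one included, with the topology generated by the sets $\{F:U\in F\}$, $U\in L$. It is second countable. An $L$-algebra is the same thing as an algebra over $X_L$, by means of the map $P\mapsto\{U:B(U)\not\subseteq P\}$. We write $E(L;B,B')$ for $E(X_L;B,B')$. Thus (E1)--(E3) hold for $L$-algebras.

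Every algebra over $X$ is an $L$-algebra. For two algebras over $X$ we have $E(L;B,B')=E(X;B,B')$, because it suffices to check equivariance of an asymptotic morphism on a base.

For a separable $C^*$-algebra $C$ and $T\in L$, let $C_T$ be $C$ with $C_T(U)=C$ if $T\subseteq U$, and $C_T(U)=0$ otherwise. For finite spaces these objects were used in \cite{MN}. An asymptotic morphism from $C_T$ to $B$ is equivariant exactly when it is equivalent to one with values in $B(T)$. Hence
\begin{equation}\label{adjunction}
E_*(L;C_T,B)=E_*(C,B(T)).
\end{equation}

\section{Labelled algebras}\label{labelled}
In this section we keep $A$, $X$ and $L$ fixed and describe the connecting maps of our inductive system. Each of them achieves one small goal.

\subsection{Blocks and steps}
\begin{defn}
A \emph{labelling} of a separable subhomogeneous algebra $B$ is a function $\ell:\widehat B\to L$ with finite range such that $\{\pi:\ell(\pi)\subseteq U\}$ is open for every $U\in L$. The ideals $B(U)$ corresponding to these open sets make $B$ an $L$-algebra. A labelled algebra is a \emph{block} if it has a finite composition series whose subquotients have constant labels and finitely generated $K$-theory.
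\end{defn}
If $B$ is a block, then so are $M_k(B)$ and $SB$, where $(t,\pi)\in\R\times\widehat B$ has the label of $\pi$. The mapping cone of an equivariant homomorphism $B\to B'$ of blocks is a block, being an extension of $B$ by $SB'$. For $a\in B$ we put
$$
\ell(a):=\bigcup\{\ell(\pi):\pi(a)\neq0\}.
$$
This is the smallest $U\in L$ with $a\in B(U)$. An equivariant homomorphism $\p$ satisfies $\ell(\p(a))\subseteq\ell(a)$. We say that $\p$ \emph{preserves labels} if equality holds for all $a$.

\begin{defn}
A \emph{stage} is a pair $(B,f)$, where $B=SB^0$ is the suspension of a block $B^0$ and $f\in E(L;B,A)$. A \emph{step} $\p:(B,f)\to(B',f')$ is an equivariant homomorphism with $f'\circ[\p]=f$.
\end{defn}
For the rest of the section $(B,f)$ is a stage. Steps can be composed. If $B'$ is a suspended block and $\p:B\to B'$ is invertible in $E(L)$, then $\p$ is a step for $f'=f\circ[\p]^{-1}$. Corner embeddings $B\to M_k(B)$ are examples. For another one, fix an injective homomorphism $\beta:S\to M_2(S^3)$ which is a $KK$-equivalence. The identification of the $3$-sphere with $SU(2)$ provides one. By (E3),
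$$
\beta\otimes\id:B=SB^0\longrightarrow M_2(S^3B^0)=M_2(S^2B)
$$
is a step. We call it the \emph{Bott step}. It preserves labels, and on $K$-theory it is Bott periodicity up to a sign.

Write $\ZZ$ as the closure of an increasing union of unital prime dimension drop algebras $\ZZ_m$. For $b\in SB^0$ put $\check b(t)=b(-t)$. The class of $b\mapsto\check b$ in $E(L;B,B)$ is $-1$.

\begin{lem}\label{Z step}
For every $m$ there is a label-preserving step from $(B,f)$ which factors through the map $B\ni b\mapsto b\otimes1\in B\otimes\ZZ_m$.
\end{lem}
\begin{proof}
The algebra $\ZZ_m$ has unital representations of two coprime dimensions. So for large $N$ it has unital representations $\nu_+$ and $\nu_-$ of dimensions $N+1$ and $N$. Define $B\otimes\ZZ_m\to M_{2N+1}(B)$ by $b\otimes z\mapsto(b\otimes\nu_+(z))\oplus(\check b\otimes\nu_-(z))$. Its restriction to $B\otimes1$ preserves labels and has class $(N+1)-N=1$.
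\end{proof}

\subsection{Steps that correct $K$-theory}
\begin{lem}\label{K steps}
Let $T\in L$ and $i\in\{0,1\}$.
\begin{itemize}
\item[(i)] For $x\in K_i(A(T))$ there is a label-preserving step $(B,f)\to(B',f')$ with $x\in f'_*(K_i(B'(T)))$.
\item[(ii)] For $\xi\in K_i(B(T))$ with $f_*(\xi)=0$ there is a label-preserving step $\p:(B,f)\to(B',f')$ with $\p_*(\xi)=0$ in $K_i(B'(T))$.
\end{itemize}
\end{lem}
\begin{proof}
(i). Take $B'=B\oplus(S^{2-i})_T$ and $f'=(f,x)$, using \eqref{adjunction}.

(ii). Every class in $K_1(B(T))$ is given by a homomorphism $S\to M_k(B(T))$. Every class in $K_0(B(T))=K_1(SB(T))$ is given, after one suspension, by a homomorphism $S^2\to M_k(S^2B(T))$. So, after a Bott step and a corner embedding if necessary, we may assume that there is an equivariant homomorphism
$$
\psi:(S^m)_T\to B
$$
which maps a generator of $K_*(S^m)$ to $\xi\in K_i(B(T))$. Let $C_\psi$ be its mapping cone and let $j:S^2B\to SC_\psi$ be the inclusion. Let $\p:B\to M_2(SC_\psi)$ be the Bott step followed by $M_2(j)$. It preserves labels.

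Up to a sign, the Bott step sends $\xi$ to the image of a generator under $S^2\psi$. Since $j\circ S^2\psi$ is zero in $E(L)$, we get $\p_*(\xi)=0$. For the same reason, and by \eqref{adjunction}, the class $g=f\circ[\beta\otimes\id]^{-1}$ satisfies $g\circ[S^2\psi]=0$. By (E1) we have $g=f'\circ[j]$ for some $f'$, so $\p$ is a step.
\end{proof}

\subsection{Steps that refine labels}
The next two lemmas will force the limit to be an algebra over $X$.

\begin{lem}\label{splitting}
For $U_0,\dots,U_k\in L$ there is a label-preserving step $\p:(B,f)\to(B',f')$ with $\p(B(U_0\cup\dots\cup U_k))\subseteq B'(U_0)+\dots+B'(U_k)$.
\end{lem}
\begin{proof}
By induction we may assume $k=1$. Put $U=U_0\cup U_1$, and put $U_s=U_0\cap U_1$ for $0<s<1$. For a block $C$ define
$$
\Theta C:=\{g\in C([0,1],C):g(s)-g(0)\in C(U)\text{ for all }s\}.
$$
This is an extension of $C/C(U)$ by $C([0,1],C(U))$. Representations of the quotient keep their labels. A representation $(s,\pi)$ of the ideal gets the label $\ell(\pi)\cap U_s$. The projection $\widehat{\Theta C}\to\widehat C$ is continuous, so the labels near any given point are contained in the label of that point. Thus we have a labelling.

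Every extension $0\to I\to C\to C/I\to0$ gives an extension of labelled algebras $0\to\Theta I\to\Theta C\to\Theta(C/I)\to0$. It follows that $\Theta C$ is a block. Also $\Theta(SC)=S\Theta C$. The inclusion $\iota:C\to\Theta C$ of constant functions is equivariant and preserves labels. It maps $C(U)$ into $(\Theta C)(U_0)+(\Theta C)(U_1)$, since $c=(1-s)c+sc$. So it suffices to show that
$$
\iota^*:E_*(L;\Theta C,A)\to E_*(L;C,A)
$$
is bijective for every block $C$.

By (E1) and the five lemma we may assume that $C$ has a constant label $T$. If $T\not\subseteq U$, then $\Theta C=C$. Otherwise $\Theta C=C([0,1],C)$ and $T=T_0\cup T_1$, where $T_i=T\cap U_i$. Let $A'$ be an algebra over $X$. An asymptotic morphism from $\Theta C$ to $A'$ (we suppress $S$ and $\K$) is equivariant if and only if it asymptotically maps
\begin{equation}\label{conditions}
\Theta C\text{ into }A'(T),\qquad \ker\ev_1\text{ into }A'(T_0),\qquad \ker\ev_0\text{ into }A'(T_1).
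\end{equation}
For $A'=A(T_0)$ only the last condition matters, and it is preserved by the contraction of $[0,1]$ to $0$. Hence $\iota^*$ is bijective for this $A'$, with inverse given by composition with $\ev_0$. For $A'=A/A(T_0)$ we have $A'(T_0)=0$ and $A'(T_1)=A'(T)$. Then \eqref{conditions} says that the morphism factors through $\ev_1$ and takes values in $A'(T)$, so $\iota^*$ is again bijective. The five lemma in the second variable gives the assertion for $A$.
\end{proof}

The next step makes all labels smaller. We need a way of saying that it does not lose too much.

\begin{defn}
A \emph{constraint} in $B$ is a pair $(a,V)$ with $a\in B_+$, $V\in L$ and $V\ll\ell(a)$. A step $\p$ \emph{respects} it if $(\p(a),V)$ is again a constraint.
\end{defn}
Label-preserving steps respect all constraints.

\begin{lem}\label{shrinking}
Given finitely many constraints in $B$, there is a step $\p$ from $(B,f)$ which respects them and satisfies $\p(B(\emptyset))=0$ and $\ell(\p(a))\ll\ell(a)$ for all $a\in B$.
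\end{lem}
\begin{proof}
Consider the order-preserving maps $\rho$ from the range of $\ell$ to $L$ such that $\rho(T)\ll T$ for all $T$. Any choice of sets $V_T\ll T$ in $L$ is dominated by such a map, namely by $\rho(T)=\bigcup_{T'\subseteq T}V_{T'}$. Hence these maps have a cofinal increasing sequence $(\rho_n)$, and $\bigcup_n\rho_n(T)=T$. Let $B^{(n)}$ be the block $B$ with the labelling $\rho_n\circ\ell$. The identity maps $B\to B^{(n+1)}\to B^{(n)}$ are equivariant. We claim that
$$
\varinjlim E_*(L;B^{(n)},A)\to E_*(L;B,A)
$$
is bijective. By the five lemma it suffices to check this for a subquotient $C$ with constant label $T$ and finitely generated $K$-theory. By \eqref{adjunction} the map is then $\varinjlim E_*(C,A(\rho_n(T)))\to E_*(C,A(T))$. It is bijective by the UCT for $C$, since $\operatorname{Hom}(G,\cdot)$ and $\operatorname{Ext}(G,\cdot)$ commute with direct limits when $G$ is finitely generated.

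So $B\to B^{(n)}$ is a step for all large $n$. By \eqref{interpolation} it respects the given constraints for all large $n$. Compose it with the quotient map onto $B^{(n)}/B^{(n)}(\emptyset)$. This map preserves labels, and it is a step by (E1), \eqref{adjunction} and $A(\emptyset)=0$. The composition has the required properties.
\end{proof}

\subsection{Steps that add point evaluations}
We have $\widehat B=\R\times\widehat{B^0}$. The \emph{ray} of $\pi=(t,\sigma)$ is the set $[t,\infty)\times\{\sigma\}$. The label is constant along it. Identify $[t,\infty)$ with $(0,1]$, so that $t$ corresponds to $1$. Restriction to the ray is then an equivariant homomorphism
$$
r_\pi:B\to\big(C_0((0,1])\otimes M_{\dim\pi}\big)_{\ell(\pi)},\qquad r_\pi(b)(1)=\pi(b).
$$

\begin{lem}\label{exit}
Let $a\in B_+$ and $\e>0$. There are $\pi_1,\dots,\pi_k\in\widehat B$ such that $\pi_i(a)\neq0$ and $r_{\pi_i}((a-\e)_+)=0$ for all $i$, and $(a-\e)_+\in\sum_iB(\ell(\pi_i))$.
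\end{lem}
\begin{proof}
Finitely many labels occur on the set where $(a-\e)_+$ does not vanish. For each of them choose a point $(t_0,\sigma)$ of this set with that label. The function $t\mapsto\|\sigma(a(t))\|$ is continuous, exceeds $\e$ at $t_0$ and vanishes at infinity. Take the point $(t,\sigma)$ with the largest $t$ at which it equals $\e$.
\end{proof}

\begin{lem}\label{rays}
Let $\theta:(B,f)\to(B',f')$ be a label-preserving step. Let $\pi_1,\dots,\pi_k\in\widehat B$, let $c\in\sum_iB'(\ell(\pi_i))$ be positive, and let $\e>0$. There is a label-preserving step of the form $\theta\oplus\mu:B\to M_N(B')$ such that for all $b\in B_+$:
\begin{itemize}
\item[(i)] $\mu(b)=0$ if $r_{\pi_i}(b)=0$ for all $i$;
\item[(ii)] $(c-\e)_+\oplus(c-\e)_+\precsim\mu(b)$ if $\pi_i(b)\neq0$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
Write $c=\sum_ic_i'$ with $c_i'\in B'(\ell(\pi_i))_+$. Put $c_i=(c_i'-\delta)_+$, where $\delta>0$ and $k\delta<\e$. Then $(c-\e)_+\precsim\bigoplus_ic_i$. Choose positive contractions $h_i\in C^*(c_i')$ with $h_ic_i=c_i$. Let $\mu_i:B\to B'\otimes M_{\dim\pi_i}$ be $r_{\pi_i}$ followed by $g\otimes x\mapsto g(h_i)\otimes x$. It factors equivariantly through a contractible algebra with constant label, so $[\mu_i]=0$. Moreover,
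$$
(c_i^{1/2}\otimes1)\mu_i(b)(c_i^{1/2}\otimes1)=c_i\otimes\pi_i(b).
$$
Hence $c_i\precsim\mu_i(b)$ whenever $b\ge0$ and $\pi_i(b)\neq0$. Take $\mu=\bigoplus_i(\mu_i\oplus\mu_i)$.
\end{proof}

\begin{prop}\label{three steps}
Let $a\in B_+$ and $\e>0$.
\begin{itemize}
\item[(i)] There is a label-preserving step $\p$ with $\p((a-\e)_+)\oplus\p((a-\e)_+)\precsim\p(a)$.
\item[(ii)] Given finitely many constraints, there is a step $\p$ which respects them and satisfies $\ell(\p((a-\e)_+))\ll\ell(\p(a))$.
\item[(iii)] Suppose that $A$ has no simple subquotient. If $(a,V)$ is a constraint with $V\neq\emptyset$ and $c\in B(V)_+$, then there is a label-preserving step $\p$ with $\p((c-\e)_+)\precsim\p(a)$.
\end{itemize}
\end{prop}
\begin{proof}
(i). Choose $\pi_i$ by Lemma \ref{exit} for $a$ and $\e/2$. Apply Lemma \ref{rays} to $\theta=\id$, $c=(a-\e/2)_+$ and $\e/2$. Then $\p((a-\e)_+)=(a-\e)_+\oplus0$, and $(a-\e)_+\oplus(a-\e)_+\precsim\mu(a)\precsim\p(a)$.

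(ii). Choose $\pi_i$ by Lemma \ref{exit}, and choose $\theta:(B,f)\to(B',f')$ by Lemma \ref{shrinking}. Embed $C_0((0,1])$ into $S$ and put
$$
\p=(\theta,r_{\pi_1},\dots,r_{\pi_k}):B\longrightarrow B'\oplus\bigoplus_i(S\otimes M_{\dim\pi_i})_{\ell(\pi_i)}.
$$
This is a step for the class $(f',0)$, and it respects the constraints because $\theta$ does. We have
$$
\ell(\p((a-\e)_+))=\ell(\theta((a-\e)_+))\ll\ell((a-\e)_+)\subseteq\bigcup_i\ell(\pi_i)\subseteq\ell(\p(a)).
$$

(iii). Consider the representations $\pi\in\widehat B$ with $\pi(a)\neq0$ and $\ell(\pi)\not\subseteq V$. Choose one of them for each label that occurs, call them $\pi_1,\dots,\pi_k$, and put $W=\bigcup_i\ell(\pi_i)$. Then $V\ll\ell(a)\subseteq V\cup W$, so $V\subseteq W$ by Lemma \ref{topological}. Lemma \ref{splitting} gives a label-preserving step $\theta:B\to B'$ with $\theta(c)\in\sum_iB'(\ell(\pi_i))$. Apply Lemma \ref{rays} to $\theta(c)$ and put $\p=\theta\oplus\mu$. As $c\in B(V)$ and $\ell(\pi_i)\not\subseteq V$, we have $r_{\pi_i}(c)=0$ for all $i$. Thus $\mu(c)=0$, and
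$$
\p((c-\e)_+)=(\theta(c)-\e)_+\oplus0\precsim\mu(a)\precsim\p(a).\qedhere
$$
\end{proof}

\section{Inductive limit decompositions}\label{limits}
In this section we assemble the steps into an inductive system and prove the main theorem.

\subsection{The construction}
\begin{prop}\label{model}
Let $A$ be a separable $C^*$-algebra without simple subquotients, and let $X=\Prim A$. There are a tight, stable, $\OO_\infty$-stable ASH algebra $B$ over $X$ and a class $f\in E(X;B,A)$ which induces isomorphisms $K_*(B(U))\to K_*(A(U))$ for all open $U\subseteq X$.
\end{prop}
\begin{proof}
We construct steps $(B_0,f_0)\to(B_1,f_1)\to\cdots$, starting from $B_0=0$. An element and its images under the connecting maps are denoted by the same letter. At some stages we \emph{impose} a constraint, which all later steps must respect. Only finitely many constraints are in force at any time. When $B_m$ has been built, we choose a countable set $Q_m\subseteq(B_m)_+$ which contains a dense subset of $B_m(V)_+$ for every $V\in L$ and is closed under $a\mapsto(a-\e)_+$ for rational $\e>0$.

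We require that each of the following holds at some stage $n$. Here $m$ is arbitrary, the sets range over $L$, and $\e>0$ is rational.
\begin{itemize}
\item[(a)] A given element of $K_i(A(T))$ lies in the range of $f_{n*}$ (Lemma \ref{K steps}(i)).
\item[(b)] A given element of the kernel of $f_{m*}:K_i(B_m(T))\to K_i(A(T))$ vanishes in $K_i(B_n(T))$ (Lemma \ref{K steps}(ii)).
\item[(c)] $B_m(U_0\cup U_1)$ is mapped into $B_n(U_0)+B_n(U_1)$ (Lemma \ref{splitting}).
\item[(d)] $B_m(\emptyset)$ is mapped to zero, and $B_m(U)$ is mapped into $B_n(V)$ for some $V\ll U$ (Lemma \ref{shrinking}, applied to a strictly positive element of the ideal).
\item[(e)] The map $B_m\to B_n$ factors through $B_m\to B_m\otimes\ZZ_m$ (Lemma \ref{Z step}).
\item[(f)] For a given $a\in Q_m$ we have $(a-\e)_+\oplus(a-\e)_+\precsim a$ in $B_n$ (Proposition \ref{three steps}(i)).
\item[(g)] For a given $a\in Q_m$, a constraint $(a,V)$ with $(a-\e)_+\in B_n(V)$ is imposed (Proposition \ref{three steps}(ii)).
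\item[(h)] For a given imposed constraint $(a,V)$ with $V\neq\emptyset$, and a given $c\in Q_m\cap B_m(V)$, we have $(c-\e)_+\precsim a$ in $B_n$ (Proposition \ref{three steps}(iii)).
\item[(i)] For given $V\ll T$, a constraint $((a-\frac12)_+,V)$ with $a\in B_n(T)_+$ is imposed. For this, add a direct summand $S_T$, extend $f$ by zero, and take $a\in S_+$ of norm one.
\end{itemize}
Each stage gives rise to countably many requirements. By the results quoted in the list, each requirement can be met at any later time by a step that respects the constraints in force. So a diagonal enumeration meets all of them.

Let $B=\varinjlim B_n$ and $B(U)=\varinjlim B_n(U)$ for $U\in L$. This is an $L$-algebra, and it is ASH.

\emph{$B$ is an algebra over $X$.} For open $W\subseteq X$ let $B(W)$ be the closure of the union of the ideals $B(V)$ with $V\in L$ and $V\ll W$. By (d), this agrees with the previous definition on $L$, and $B(\emptyset)=0$. The map $W\mapsto B(W)$ preserves finite intersections, since it does so on $L$. It preserves arbitrary joins by (c) and \eqref{interpolation}. We show next that it is a bijection onto the ideals of $B$. As prime ideals of separable $C^*$-algebras are primitive, it then comes from a homeomorphism $\Prim B\cong X$.

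\emph{$B$ is tight.} Let $I$ be an ideal of $B$, and let $W$ be the union of all $V\in L$ with $B(V)\subseteq I$. Then $B(W)\subseteq I$. Let $b\in I_+$ and let $\e>0$ be rational. Choose $m$ and $a\in Q_m$ with $\|a-b\|<\e$ in $B$. Then $a_1=(a-\e)_+$ lies in $I$. By (g) there is an imposed constraint $(a_1,V)$ with $(a-2\e)_+\in B(V)$. By (h), $B(V)$ lies in the ideal generated by $a_1$. Hence $V\subseteq W$, and $b$ is within $3\e$ of $B(W)$. Thus $I=B(W)$.

Now suppose that $B(W)\subseteq B(W')$. Let $V\ll T\subseteq W$ with $V,T\in L$, and take $a$ as in (i). Then $a\in B(W')$. So there are $V'\in L$ with $V'\subseteq W'$ and a large $n$ such that the distance from $a$ to $B_n(V')$ in $B_n$ is less than $\frac12$. Hence $(a-\frac12)_+\in B_n(V')$. The constraint is still in force at stage $n$, so $V\subseteq V'\subseteq W'$. Such sets $V$ cover $W$, and therefore $W\subseteq W'$. This proves injectivity.

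\emph{$B$ is $\OO_\infty$-stable and stable.} Let $b\in B_+$, let $\e>0$ be rational, and choose $a\in Q_m$ with $\|a-b\|<\e$. By (f),
$$
(b-3\e)_+\oplus(b-3\e)_+\precsim(a-2\e)_+\oplus(a-2\e)_+\precsim(a-\e)_+\precsim b.
$$
So $B$ is purely infinite. By (e) there are homomorphisms $\sigma_m:B_m\otimes\ZZ_m\to B$ with $\sigma_m(b\otimes1)=b$. For $x\in B_k\otimes\ZZ_k$ the sequence $(\sigma_m(x))_{m\ge k}$ defines an element of $\ell^\infty(B)/c_0(B)$. These maps are compatible as $k$ varies, so they give a homomorphism as in Proposition \ref{regularity}(i). Hence $B$ is $\ZZ$-stable, and it is $\OO_\infty$-stable by part (ii) of that proposition. Since $\Prim B\cong X$, the algebra $B$ has no simple quotient and hence no non-zero unital quotient. So it is stable by part (iii).

\emph{The class $f$.} By (E2) there is $f\in E(L;B,A)=E(X;B,A)$ which restricts to every $f_n$. By (a) and (b), it induces isomorphisms $K_*(B(U))\to K_*(A(U))$ for $U\in L$. By continuity of $K$-theory it does so for all open $U$.
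\end{proof}

\begin{lem}\label{CT model}
In the above construction all the algebras $B_n$ can be chosen with continuous trace.
\end{lem}
\begin{proof}
Call a positive element \emph{abelian} if it has rank at most one in every irreducible representation. An algebra has continuous trace if and only if its spectrum is Hausdorff and every irreducible representation is non-zero on some abelian element, cf.\ \cite{RW}. This class is closed under finite direct sums, quotients, matrix algebras and suspensions. The only other operations we used are $\Theta$, in Lemma \ref{splitting}, and the mapping cone, in Lemma \ref{K steps}(ii).

Let $C$ have continuous trace. Abelian elements of $C$ remain abelian in $\Theta C$, and no irreducible representation kills all of them. Two points of $\widehat{\Theta C}$ either have different images in $\widehat C$, or both lie in the open Hausdorff set $[0,1]\times\widehat{C(U)}$. So $\Theta C$ has continuous trace.

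In the proof of Lemma \ref{K steps}(ii), let $B$ have continuous trace. By Proposition \ref{rank one}, after several Bott steps and a corner embedding we can choose $\psi:S^m\to B(T)$ of rank one. We have
$$
C_\psi=\{(g,F)\in S^m\oplus C_0((0,1],B):F(1)=\psi(g)\}.
$$
The ideal $SB$ has continuous trace, and the rest of the spectrum is $\R^m$. For $g\geq0$ the element $\tilde g=(g,s\mapsto s\psi(g))$ is abelian. The coordinate $s$ is a continuous function on the spectrum, and it separates the points of $\R^m$ from those of $\widehat{SB}$. If $g_1g_2=0$, then no irreducible representation is non-zero on both $\tilde g_1$ and $\tilde g_2$. This separates the points of $\R^m$ from each other. So $C_\psi$ has continuous trace.
\end{proof}

\subsection{General results}
\begin{lem}\label{locally type I}
Let $B$ be separable and locally type I. Then every subquotient of $B$ is locally type I, is nuclear, satisfies the UCT, and contains no non-zero properly infinite projection.
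\end{lem}
\begin{proof}
Quotients are clearly locally type I. So are ideals: if $C\subseteq B$ is a subalgebra and $I$ is an ideal, then $C/(C\cap I)\to B/I$ is isometric, so an element of $C$ close to $I$ is close to $C\cap I$. Nuclearity is a local property. A separable nuclear algebra that is locally approximated by UCT subalgebras satisfies the UCT \cite{Dad}. The relations $v_i^*v_j=\delta_{ij}p$, $pv_i=v_i$ ($i,j=1,2$) for a projection $p$ are stable under small perturbations. So a non-zero properly infinite projection would give one in a type I algebra. This is impossible, since a non-zero unital type I algebra has a non-zero finite-dimensional representation.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a separable, nuclear, $\OO_\infty$-stable $C^*$-algebra. The following statements are equivalent:
\begin{itemize}
\item[(i)] $A$ is the inductive limit of a sequence of subhomogeneous continuous-trace algebras.
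\item[(ii)] $A$ is ASH.
\item[(iii)] $A$ is locally type I.
\item[(iv)] $A$ has no simple subquotient, and every ideal of $A$ satisfies the UCT.
\end{itemize}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. A simple subquotient of $A$ is purely infinite, so it contains a non-zero properly infinite projection. Hence (iii)$\Rightarrow$(iv) follows from Lemma \ref{locally type I}.

Assume (iv). Then $A$ has no non-zero unital quotient, so it is stable by Proposition \ref{regularity}(iii). Let $B$ and $f$ be given by Proposition \ref{model} and Lemma \ref{CT model}. All ideals of $B$ satisfy the UCT. Theorem \ref{classification} gives $A\cong B$, which proves (i).
\end{proof}
The equivalence of (ii) and (iii) is not formal. For comparison, being AH is not a local property \cite{DE}.

\begin{cor}\label{O2}
Let $A$ be separable and nuclear. Then $A\otimes\OO_2$ is AH if and only if $A$ has no simple subquotient. In this case it is an inductive limit of finite direct sums of algebras $M_k(C_0(Y))$.
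\end{cor}
\begin{proof}
The algebra $A\otimes\OO_2$ has the same primitive ideal space as $A$, and all its ideals are $KK$-equivalent to zero. So necessity follows from Theorem \ref{main}. For sufficiency, run the construction for $A\otimes\OO_2$ with $f_n=0$ for all $n$. In place of Lemma \ref{K steps}(ii) use the label-preserving step $b\mapsto b\oplus\check b$, which kills all $K$-groups. No mapping cones occur then. The remaining operations preserve the class of finite direct sums of algebras $M_k(C_0(Y))$.
\end{proof}

\section{Crossed product decompositions}\label{products}
In this section we allow simple subquotients. We remove them by tensoring with one fixed algebra $D$, and recover the original algebra as a crossed product.

\subsection{An auxiliary $C^*$-dynamical system}
The following construction is in the spirit of \cite{Kumjian} and \cite{Katsura-qf}. For Toeplitz algebras of $C^*$-correspondences we refer to \cite{Pimsner}, \cite{FMR}, \cite{Katsura}.

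\begin{lem}\label{D}
There are a separable nuclear $C^*$-algebra $D$ and an automorphism $\gamma$ of $D$ with the following properties.
\begin{itemize}
\item[(i)] The ideal lattice of $D$ is isomorphic to $[0,1]$, and all ideals satisfy the UCT.
\item[(ii)] $D$ is $KK$-equivalent to $c_0(\Z)$.
\item[(iii)] $D\rtimes_\gamma\Z$ is simple and $KK$-equivalent to $\C$.
\end{itemize}
\end{lem}
\begin{proof}
Let $Y=\R^2\times\Z$, let $h(y_1,y_2,n)=y_1+n$, and put $Y_t=\{y:h(y)>t\}$ for $t\in[-\infty,\infty]$. For $w\in\Q^2\times\Z$ let $\EE_w$ be the Hilbert $C_0(Y)$-module $C_0(Y_{h(w)})$ with the left action $g\cdot\xi=g(w)\xi$. Let $\EE$ be the direct sum of all $\EE_w$ and of countably infinitely many copies of the identity correspondence $C_0(Y)$. Let $D=\TT_\EE$ be its Toeplitz algebra, acting on the Fock module. It is nuclear, and the inclusion $C_0(Y)\to D$ is a $KK$-equivalence. This gives (ii).

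Call an ideal $I$ of $C_0(Y)$ invariant if $\langle\EE,I\EE\rangle\subseteq I$. For such $I$, the quotient of $D$ by the ideal $\langle I\rangle$ generated by $I$ is $\TT_{\EE/\EE I}$. In particular, $\langle I\rangle\cap C_0(Y)=I$, and $\langle I\rangle$ satisfies the UCT because $D$ and the quotient do.

We claim that every ideal $J$ of $D$ has this form. Let $P:D\to C_0(Y)$ be the compression to the zeroth summand of the Fock module. Let $s_l\in M(D)$ be the creation operator of the unit in the $l$-th copy of the identity correspondence. Checking on monomials $T_\xi T_\eta^*$, one sees that $s_l^*xs_l\to P(x)$ for all $x\in D$. Hence $P(J)$ is the invariant ideal $I=J\cap C_0(Y)$. For $x\in J$ all matrix coefficients $P(T_\xi^*xT_\eta)$ lie in $I$. So $x$ acts as zero on the Fock module of $\EE/\EE I$, which means that $x\in\langle I\rangle$.

An ideal $C_0(G)$ is invariant exactly when $Y_{h(w)}\subseteq G$ for all $w\in G\cap(\Q^2\times\Z)$. Since $h$ has no local minima, this means that $G=Y_t$ for some $t$. Thus the ideals of $D$ are the $D_t=\langle C_0(Y_t)\rangle$, and (i) follows.

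The shift of the coordinate $n$ acts on $\EE$ and gives an automorphism $\gamma$ with $\gamma(D_t)=D_{t+1}$. There are no non-trivial $\gamma$-invariant ideals. The ideals $D_t$, $t\in\R$, are prime, hence primitive. They have zero intersection, and each of them is moved by all non-zero powers of $\gamma$. So the action is topologically free, and $D\rtimes_\gamma\Z$ is simple \cite{AS}. It satisfies the UCT. By the Pimsner--Voiculescu sequence, the inclusion of $C_0(Y)\rtimes\Z\cong S^2\otimes\K$ into $D\rtimes_\gamma\Z$ is an isomorphism on $K$-theory. This gives (iii).
\end{proof}

\begin{lem}\label{tensor}
Let $A$ be separable and nuclear. Then $A\otimes D$ has no simple subquotient. If all ideals of $A$ satisfy the UCT, then so do all ideals of $A\otimes D$.
\end{lem}
\begin{proof}
We have $\Prim(A\otimes D)=\Prim A\times\Prim D$. The second factor has no locally closed point, so neither has the product. The ideals $I\otimes D_t$ satisfy the UCT, and their family is closed under finite intersections. By induction on the number of summands, their finite sums satisfy the UCT. Every ideal is the closure of an increasing union of such sums.
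\end{proof}

\subsection{General results}
We write $C^*(B,\alpha;J)$ for the relative crossed product of $B$ by an endomorphism $\alpha$, where $J$ is an ideal in $(\ker\alpha)^\bot$ \cite[Definition 2.7]{Kwa}. If $\alpha$ is an automorphism and $J=B$, this is $B\rtimes_\alpha\Z$.

\begin{thm}\label{crossed}
Let $A$ be a separable, nuclear, stable, $\OO_\infty$-stable $C^*$-algebra. The following statements are equivalent:
\begin{itemize}
\item[(i)] Every ideal of $A$ satisfies the UCT.
\item[(ii)] $A\cong B\rtimes_\alpha\Z$, where $B$ is a separable $\OO_\infty$-stable inductive limit of subhomogeneous continuous-trace algebras, and every ideal of the crossed product is generated by its intersection with $B$.
\item[(iii)] $A\cong C^*(B,\alpha;J)$, where $\alpha$ is an endomorphism of a separable locally type I algebra $B$, and every ideal of the crossed product is gauge-invariant.
\end{itemize}
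\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Put $B=A\otimes D$ and $\alpha=\id\otimes\gamma$. By Lemma \ref{tensor} and Theorem \ref{main}, $B$ is an inductive limit of the required kind. By Lemma \ref{D}(iii) and the Kirchberg--Phillips theorem, $\OO_\infty\otimes\K\otimes(D\rtimes_\gamma\Z)\cong\OO_\infty\otimes\K$. As $A\cong A\otimes\OO_\infty\otimes\K$, we get
$$
B\rtimes_\alpha\Z=A\otimes(D\rtimes_\gamma\Z)\cong A.
$$
Since $D\rtimes_\gamma\Z$ is simple and nuclear, every ideal has the form $I\otimes(D\rtimes_\gamma\Z)$, and it is generated by $I\otimes D$.

(ii)$\Rightarrow$(iii). This is clear.

(iii)$\Rightarrow$(i). By \cite[Theorem 2.19]{Kwa}, every quotient of $A$, including $A$ itself, is a relative crossed product of a quotient of $B$. By \cite[Proposition 2.10(iii)]{Kwa}, such a crossed product satisfies the UCT if the coefficient algebra is separable and nuclear, and both it and the distinguished ideal satisfy the UCT. This is the case by Lemma \ref{locally type I}. Hence all ideals of $A$ satisfy the UCT.
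\end{proof}

\begin{cor}\label{UCT}
All separable nuclear $C^*$-algebras satisfy the UCT if and only if every separable $\OO_\infty$-stable $C^*$-algebra of finite decomposition rank is ASH.
\end{cor}
\begin{proof}
By \cite{BGSW}, a separable $\OO_\infty$-stable algebra has finite decomposition rank if and only if it is nuclear and has no simple subquotient. So the forward implication follows from Theorem \ref{main}. Conversely, let $A$ be separable and nuclear. Then $A\otimes D\otimes\OO_\infty$ has finite decomposition rank by Lemma \ref{tensor}. If it is ASH, it satisfies the UCT. So does $A$, which is a $KK$-theoretic direct summand of it by Lemma \ref{D}(ii).
\end{proof}

We end by showing that continuous-trace algebras cannot be replaced by homogeneous ones in Theorem \ref{main}.

\begin{ex}[A purely infinite ASH algebra which is not AH]\label{not AH}
Let $C$ be the stable continuous-trace algebra over the $3$-sphere whose Dixmier--Douady class is a generator. Put $A=C\otimes D\otimes\OO_\infty$. It is ASH by Lemma \ref{tensor} and Theorem \ref{main}. We view it as an algebra over the sphere. In this example all $K$-groups are tensored with $\Q$.

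Triangulate the sphere so that the closed hemispheres $H_\pm$ and the equator $M=H_+\cap H_-$ are subcomplexes. In $M$ choose an open triangle $\tau$, an open edge $e$ of $\tau$, and a vertex $x$ of $e$. Two boundary maps and an inclusion give
$$
\delta:K_0(A(x))\to K_1(A(e))\to K_0(A(\tau))\to K_0(A(M)).
$$
Put $G=K_0(A(x))\cong K_0(D)\neq0$. The restrictions $K_0(A(H_\pm))\to G$ are bijective. A trivialization over $H_+$ identifies $K_0(A(M))$ with $G\oplus G\eta$, where $\eta$ is the Bott class of $M$. The trivializations over the two hemispheres differ by a line bundle of degree $\pm1$. So the restrictions from $H_+$ and $H_-$ to $M$ are $g\mapsto g$ and $g\mapsto g\pm g\eta$, while $\delta(g)=\pm g\eta$. Changing the sign of $\delta$ if necessary, for $v_\pm\in K_0(A(H_\pm))$ and $g\in G$ we obtain
\begin{equation}\label{relation}
v_-|_M-v_+|_M=\delta(g)\ \Longleftrightarrow\ v_+|_x=v_-|_x=g.
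\end{equation}
In particular, the equation
\begin{equation}\label{fixed}
v_-|_M-v_+|_M=\delta(v_+|_x)
\end{equation}
has a solution with $v_+|_x\neq0$.

Suppose that $A$ is AH. Then it is the closure of an increasing union of finite direct sums $C_n$ of homogeneous algebras. For a union $U$ of open stars of simplices, let $C_n(U)$ be the sum of the ideals $C_n\cap A(O)$ over the open stars $O\subseteq U$. The intersection of two open stars is an open star or is empty. It follows that $U\mapsto C_n(U)$ preserves unions and intersections. So the subquotients and maps in \eqref{fixed} are defined for $C_n$, and they have those of $A$ as their inductive limits. Hence our solution comes from a solution $(u_+,u_-)$ for some $C_n$.

The inclusion of the centre of a homogeneous algebra is an isomorphism on rational $K$-theory, by local triviality, Mayer--Vietoris and continuity. So the Chern character decomposes the $K$-groups of subquotients of $C_n$ as direct sums of compactly supported \v{C}ech cohomology groups. Restrictions and inclusions preserve the degree, and $\delta$ raises it by two. The homogeneous components of $u_\pm$ therefore satisfy
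$$
u_-^{i+2}|_M-u_+^{i+2}|_M=\delta(u_+^i|_x)\qquad\text{for all even }i.
$$
By \eqref{relation}, the images of $u_+^{i+2}|_x$ and $u_+^i|_x$ in $G$ coincide. Only finitely many components are non-zero, so all these images vanish. Their sum is $v_+|_x\neq0$, a contradiction.
\end{ex}

\appendix
\section{Homomorphisms of rank one}\label{appendix}
We say that a homomorphism $\psi:B\to B'$ has \emph{rank one} if, for every irreducible representation $\pi$ of $B'$, the essential part of $\pi\circ\psi$ is zero or irreducible. Such homomorphisms are closed under composition and, for type I algebras, under tensor products.

Let $\PP$ be the space of rank one projections in $\K$. It is a model of $\C P^\infty$, and the tensor product of projections makes the stable homotopy $\pi^s_*(\PP_+)$ a graded ring. Let $u\in\pi_2^s(\PP_+)$ be the stable class of the composition
\begin{equation}\label{bott}
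\Sigma\C P^1\longrightarrow\Sigma\PP\longrightarrow\Sigma\PP\vee\mathbb T\simeq\Sigma\PP_+.
\end{equation}

\begin{thm}[Snaith \cite{Snaith}]\label{snaith}
The localization $\pi^s_*(\PP_+)[u^{-1}]$ is the Laurent polynomial ring $\Z[u,u^{-1}]$.
\end{thm}

\begin{prop}\label{rank one}
Let $B$ be a separable continuous-trace algebra and let $\xi\in K_i(B)$. There are $m,k\ge1$, an even number $d$, and a rank one homomorphism $\psi:S^m\to M_k(S^dB)$ which maps a generator of $K_*(S^m)$ to $\xi$, under Bott periodicity.
\end{prop}
\begin{proof}
Let $R_m(B)$ be the space of rank one homomorphisms $S^m\to B\otimes\K$, with the point-norm topology and base point $0$. Then $R_m(SB)=\Omega R_m(B)$. The non-zero points of $R_m(\C)$ are the maps $g\mapsto g(x)p$ with $x\in\R^m$ and $p\in\PP$. The resulting bijection $\Sigma^m\PP_+\to R_m(\C)$ is a homotopy equivalence, as one sees by collapsing a neighbourhood of infinity in $\R^m$. Thus \eqref{bott} defines a rank one homomorphism $\omega:S\to S^3\otimes\K$. Its $KK$-class is the reduced class of the tautological line bundle on $\C P^1$, so it is a $KK$-equivalence. Fix an isomorphism $\K\otimes\K\cong\K$ and put
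$$
h(B):=\varinjlim_m\pi_{3m}R_m(B),\qquad\text{with connecting maps }\psi\mapsto\omega\otimes\psi.
$$
Dividing the $KK$-class of $\psi:S^m\to S^{3m}B\otimes\K$ by that of $\omega^{\otimes m}$ gives a group homomorphism $\kappa:h(B)\to K_0(B)$, natural for rank one homomorphisms. Call $B$ \emph{good} if $\kappa$ is bijective for $S^jB$, for all $j\ge0$.

We first show that $\C$, and hence $\K$, is good. Iterating $\omega$ in one variable gives rank one $KK$-equivalences $S\to S^{3+2l}\otimes\K$ for all $l\ge0$. This proves surjectivity. For injectivity, let $\psi\in\pi_{3m+j}(\Sigma^m\PP_+)$ have zero $KK$-class. Suspension of maps corresponds to tensoring with $\id_S$, and the product in $\pi^s_*(\PP_+)$ corresponds to the tensor product of homomorphisms. So the $KK$-class depends only on the stable class, and it is multiplicative up to signs. Since $u$ has invertible $KK$-class, Theorem \ref{snaith} shows that a power of $u$ annihilates the stable class of $\psi$. After applying connecting maps we may assume that $\psi$ is stably trivial. Then $\id_{S^l}\otimes\psi$ is null-homotopic through rank one homomorphisms for some $l$. Hence so is $\omega^{\otimes l}\otimes\psi=(\omega^{\otimes l}\otimes\id)\circ(\id_{S^l}\otimes\psi)$.

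Next let $\psi_i:B_i\to C$, $i=0,1$, be rank one homomorphisms between good algebras. Consider the double mapping cylinder
$$
N=\{(b_0,F,b_1)\in B_0\oplus C([0,1],C)\oplus B_1:F(0)=\psi_0(b_0),\ F(1)=\psi_1(b_1)\}.
$$
The space $R_m(N)$ is the homotopy pullback of $R_m(B_0)\to R_m(C)\leftarrow R_m(B_1)$. So $h$ has a Mayer--Vietoris sequence. Its maps are induced by the rank one homomorphisms $SC\to N$, $N\to B_i$ and $\psi_i$, so $\kappa$ maps it to the Mayer--Vietoris sequence of $K$-theory. By the five lemma, $N$ is good.

Now take a locally trivial $\K$-bundle over a finite complex $Z$, and let $Z'$ be a subcomplex. The algebra of sections vanishing on $Z'$ is obtained from $0$ by attaching the cells outside $Z'$ one at a time. The bundle is trivial over a disc. So attaching an $n$-cell to an algebra $B'$ produces the double mapping cylinder of rank one homomorphisms $\K\to C(\partial\mathbb D^n,\K)\leftarrow B'$. By induction on the dimension and on the number of cells, all these section algebras are good.

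We deduce that $\kappa$ is surjective for every separable continuous-trace algebra $B$. We may assume that $B$ is stable. Then it is the section algebra of a locally trivial $\K$-bundle, and such bundles are classified by the third \v{C}ech cohomology \cite{RW}. A given class in $K_0(B)$ comes from the ideal $B(W)$ of a relatively compact open set $W\subseteq\widehat B$. Write $(\overline W,\partial W)$ as the inverse limit of a sequence of pairs of finite complexes. By continuity of \v{C}ech cohomology, the bundle over $\overline W$ is pulled back from one of them. Hence $B(W)$ is an inductive limit of good algebras, and their maps into $B$ have rank one. By continuity of $K$-theory the given class lies in the range of $\kappa$.

Apply this to $S^iB$, and suspend once if necessary. We obtain a rank one homomorphism $\psi:S^m\to S^dB\otimes\K$ with $d$ even which represents $\xi$. It remains to replace $\K$ by $M_k$. Identify $S^m$ with its ideal of functions on the open unit ball, and restrict $\psi$ to this ideal. The range then lies in the hereditary subalgebra generated by $(c-\frac12)_+$ for some positive $c\in S^dB\otimes\K$. For large $k$ we have $\|c-c^{1/2}1_kc^{1/2}\|<\frac12$. Hence $(c-\frac12)_+=y^*y$ for some $y$ with $yy^*\in M_k(S^dB)$. Conjugation by the partial isometry in the polar decomposition of $y$ preserves ranks and $K$-theory classes, and it moves the range into $M_k(S^dB)$.
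\end{proof}

\end{document}
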